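\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\tr{{\rm tr}}

\begin{document}
\title[The Hasse principle for character varieties]
{The integral Hasse principle for character varieties of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12 (primary); 14M35, 11R52, 11G18 (secondary).}

\begin{abstract}
We determine the surfaces whose relative $\SL_2$-character varieties satisfy
the integral Hasse principle for all boundary traces.
When these varieties have positive dimension, the surfaces are
exactly those with no boundary or with three boundary components.
\end{abstract}
\maketitle

\section{Introduction}
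\label{sec:introduction}

Let $\cX$ be a scheme of finite type over $\Z$.
An integral point of $\cX$ gives rise to a real point and to a
$\Z_p$-point for each prime $p$.
The integral Hasse principle is the assertion that, conversely,
the existence of these local points guarantees an integral one.
Most known counterexamples come from reciprocity laws, through the
obstruction of Manin \cite{manin}, which was developed for integral points
in \cite{ctx}.
In the simplest situation one attaches a quaternion algebra to each point
of $\cX$, and uses the fact that a quaternion algebra over $\Q$
is ramified at an even number of places.

For the arithmetic of quaternion algebras we refer to \cite{voight},
and for its relation to hyperbolic geometry, to \cite{mr}.

An important family of examples comes from topology.
A compact oriented surface of genus $g$ with $n$ boundary components,
or holes, has fundamental group
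$$\pi=\langle\,\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g,
\gamma_1,\ldots,\gamma_n\mid
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_n=1\,\rangle.$$
To $k=(k_1,\ldots,k_n)\in\Z^n$ one associates the
\emph{relative character variety} $\cX_k$, an affine scheme over $\Z$.
Let $R$ be a domain whose fraction field $F$ has characteristic zero.
Then $\cX_k(R)$ is the set of characters $\chi$ of representations
$\pi\to\SL_2(\bar F)$ such that $\chi(\pi)\subset R$ and
$\chi(\gamma_j)=k_j$ for all $j$; see \cite[\S 2.2]{whangdescent}.
We assume $3g+n>3$.
The generic fiber of $\cX_k$ then has dimension $6g+2n-6>0$, and for $n\ge 1$
it is log Calabi--Yau \cite{whangglobal}.

For $(g,n)=(1,1)$ we obtain the Markoff surfaces
\begin{equation}
\label{eq:markoff}
x^2+y^2+z^2-xyz=k+2.
\end{equation}
Ghosh and Sarnak \cite{gs} proved that these satisfy the integral
Hasse principle for almost all $k$ and violate it for infinitely many;
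see also \cite{mishra}.
Their Brauer groups were computed in \cite{lm} and \cite{ctwx}.
A Brauer--Manin obstruction to the Hasse principle occurs
for only $O(H^{1/2})$ values of $k$ with $|k|\le H$ \cite{lm}.
The other two-dimensional case, $(g,n)=(0,4)$, is studied in \cite{dao}.

Both \cite[\S 1]{gs} and \cite[\S 1.1]{whangdescent} point out that
such questions can be asked for all $(g,n)$.
In higher dimension there is a structure theorem for the action of
the mapping class group on $\cX_k(\Z)$ \cite{whangdescent}, and
integral points are potentially dense \cite{cl}.
But, as far as we know, no failure of the Hasse principle has been
recorded in dimension greater than $2$.
Failures do not propagate from low genus to high genus for any formal reason.
On the contrary, sending $\alpha_{g+1}$ and $\beta_{g+1}$ to $1$
turns a point in genus $g$ into a point in genus $g+1$,
so adding handles can only make the equations easier to solve.

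We will call $k$ a \emph{Hasse failure} if
\begin{itemize}
\item[(i)] $\cX_k(\Z_p)\ne\emptyset$ for every prime $p$,
\item[(ii)] $\cX_k(\Q)\ne\emptyset$, and
\item[(iii)] $\cX_k(\Z)=\emptyset$.
\end{itemize}
There is none for $n=0$, because of the trivial representation.
There is none for $n=3$ either.
Indeed, by a theorem of Vogt and Fricke (see \cite{goldman}),
the traces of $M$, $M'$ and $MM'$ can be prescribed at will,
and they determine the traces of all words in $M$ and $M'$ by
polynomials with integer coefficients.
We prove that these are the only cases in which the Hasse principle
always holds.
\begin{itemize}
\item[(A)] \emph{For every $n\ne 0,3$ there is a $k\in\Z^n$ which is a
Hasse failure in every genus $g$ with $3g+n>3$.
For $n=1$, $n=2$, $n=4$ and $n\ge 5$ one may take, respectively,}
$$(-56),\qquad (11,9),\qquad (3,3,3,-16),\qquad (8,100,83,0,1,\ldots,1).$$
\item[(B)] \emph{For $n=2$, the number of $k$ with $|k_1|,|k_2|\le H$
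which are Hasse failures in every genus $g\ge 1$ is
$\gg H^2/\sqrt{\log H}$ as $H\to\infty$.}
\item[(C)] \emph{For $n\ge 5$, the $k$ which are Hasse failures in every
genus are Zariski dense in $\A^n$.}
\end{itemize}

The failures in (B) and (C) are due to reciprocity for the quaternion
algebra spanned by a representation.
This algebra defines a Brauer class on the locus of irreducible
characters, which has been studied for knot groups in \cite{crs}.
Thus (B) shows that with two holes, reciprocity obstructions
are far more frequent than they are for \eqref{eq:markoff}.

In the examples with one and four holes, reciprocity leaves one
possible algebra. We exclude it by a second, topological, obstruction.
The boundary of the surface would give closed geodesics on a
Shimura curve whose homology classes add up to zero, and we show that
geodesics of the prescribed lengths cannot do this.

\section{Quaternions}
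\label{sec:quaternions}

Let $R$ be $\Z$, $\Q$ or $\Z_p$, with fraction field $F$.
Let $\rho$ be a representation whose character lies in $\cX_k(R)$,
and put $M_j=\rho(\gamma_j)$.
If $\rho$ is reducible, the eigenvalues $\lambda_j$ of the $M_j$ on an
invariant line satisfy
\begin{equation}
\label{eq:eigen}
\lambda_j+\lambda_j^{-1}=k_j\quad(1\le j\le n),\qquad
\lambda_1\cdots\lambda_n=1.
\end{equation}
If $\rho$ is irreducible, the $F$-span of $\rho(\pi)$ is a quaternion
algebra $B$ over $F$, and the $R$-span is an order of $B$.
This follows from Burnside's theorem and the nondegeneracy of the trace form;
cf.\ \cite[\S 3.2]{mr}.
So $\rho$ takes values in the group $\cO^1$ of elements of reduced norm $1$
in a maximal order $\cO$.
Conversely, the reduced trace of any homomorphism $\pi\to\cO^1$
is a character with values in $R$.

Call $k$ \emph{twisted} if no $k_j$ is congruent to $2$ modulo $4$ and
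one of the following holds:
\begin{itemize}
\item[(a)] the number of $k_j$ divisible by $4$ is odd;
\item[(b)] all $k_j$ are odd, and the number of
$k_j\equiv 1\pmod 4$ is odd.
\end{itemize}
Let $\HH$ be the division algebra $(-1,-1)$ over $\Q_2$.
We claim that \emph{for twisted $k$, every point of $\cX_k(\Z_2)$ is
irreducible and has algebra $\HH$.}
This holds for $(g,n)=(0,3)$ as well.

Indeed, the equation $M_j^2-k_jM_j+1=0$ gives
$$M_j^3\equiv 1,\qquad M_j^3\equiv -1,\qquad M_j^2\equiv -1\pmod 4$$
when $k_j\equiv 3$, $1$, $0\pmod 4$, respectively.
Put $e=6$ in case (a) and $e=3$ in case (b).
Then $M_j^e\equiv\pm 1\pmod 4$ for all $j$, with an odd number of minus signs.
The same congruences hold for the eigenvalues.
So \eqref{eq:eigen} is impossible, and $\rho$ is irreducible.
If $B$ were split, we could take $\cO^1=\SL_2(\Z_2)$.
The abelianization map $\SL_2(\Z)\to\Z/12\Z$ has level $12$ and sends
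$-1$ to $6$. Its $2$-primary part is therefore a homomorphism
$$\psi\colon\SL_2(\Z/4\Z)\to\Z/4\Z\qquad\text{with}\qquad\psi(-1)=2.$$
The relation in $\pi$ gives $\sum\psi(M_j)=0$, whereas
$\sum\psi(M_j^e)=2$. This proves the claim.
(Congruence restrictions of this kind on commutators appear
in \cite{gms}.)

Now suppose that $k$ is twisted, that some $|k_j|$ exceeds $2$, and that
we are given a point of $\cX_k(\Z)$.
Its algebra $B$ is ramified at $2$.
It is split at infinity, since some $M_j$ has distinct real eigenvalues.
By reciprocity, \emph{$B$ is ramified at some odd prime.}

A prime $p$ at which $B$ ramifies is subject to two restrictions.
First, $B\otimes\Q_p$ has no zero divisors, so
\begin{equation}
\label{eq:nonsplit}
k_j^2-4\notin(\Q_p^*)^2\qquad(1\le j\le n).
\end{equation}
Second, the quotient of $\cO$ by its two-sided prime ideal above $p$ is the
field $\F_{p^2}$. Reduction gives a homomorphism
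$$\theta_p\colon\cO^1\to\mu_{p+1}\subset\F_{p^2}^*,$$
and \eqref{eq:eigen} holds in $\F_{p^2}$ with $\lambda_j=\theta_p(M_j)$.

We turn to the construction of points.
It suffices to treat $g=1$ when $n=1,2$, and $g=0$ when $n\ge 4$.
The order of the $k_j$ is immaterial.
Let $R$ be $\Q$ or $\Z_p$, and call $N\in\SL_2(R)$ \emph{good} if its lower
left entry is a unit.
There are good commutators, for example
$$\left[\begin{pmatrix}1&1\\0&1\end{pmatrix},
\begin{pmatrix}1&0\\1&1\end{pmatrix}\right]=
\begin{pmatrix}3&-1\\1&0\end{pmatrix}.$$
Given $t\in R$, the matrices
$\left(\begin{smallmatrix}a&a(t-a)-1\\1&t-a\end{smallmatrix}\right)$
are good and have trace $t$. Any good matrix stays good after right
multiplication by one of them, for suitable $a$.
Hence any nonempty list of traces is realized by matrices whose
product is good.
As in \cite{cl}, we combine good matrices with triangular ones,
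$$T(\lambda,b)=\begin{pmatrix}\lambda&b\\0&\lambda^{-1}\end{pmatrix},
\qquad\lambda\in R^*,\ b\in R.$$
For fixed $\lambda$ and good $N$, the trace of $T(\lambda,b)N$ takes
every value in $R$ as $b$ varies.

\emph{For every $k$ there are points over $\Q$, and over $\Z_p$ for
$p\ge 5$.}
Over these rings $2-2^{-1}$ is a unit, so all elements of $\SL_2(R)$ of
trace $5/2$ are conjugate under $\GL_2(R)$.
Choose $M_1$ of trace $k_1$ with $M_1^{-1}$ good, and then $b$ such that
$M_2=M_1^{-1}T(2,b)$ has trace $k_2$.
By conjugation, every element of trace $5/2$ is a product of two
elements of traces $k_1$ and $k_2$.
For $n\ge 4$ we choose $N=M_3\cdots M_{n-1}$ good and $b$ with
$\tr(T(2,b)N)=k_n$. Then we write $T(2,b)=M_1M_2$ and
put $M_n=(T(2,b)N)^{-1}$.
For $n=1$ we use
$$\tr\left[T(2,0),\begin{pmatrix}1&b\\1&1+b\end{pmatrix}\right]=
2-\frac94\,b.$$
For $n=2$ we take such a commutator of trace $5/2$ and factor its inverse.

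\emph{If $n\ge 2$ and some $k_j^2-4$ is a square in $\Z_3$, there are
points over $\Z_3$.}
We may assume $k_1=\lambda+\lambda^{-1}$ with $\lambda\in\Z_3^*$.
Let $N$ be a good commutator if $n=2$, and a good product
$M_2\cdots M_{n-1}$ otherwise.
Take $M_1=T(\lambda,b)$ with $\tr(M_1N)=k_n$, and define $M_n$ by the
relation in $\pi$.

\emph{There are points over $\Z_2$ if $n=2$ and both $k_j$ are odd.
The same holds if $n\ge 4$, $k$ is twisted of type {\rm (a)}, and at least
two $k_j$ are odd.}
By the theorem of Vogt and Fricke and the claim above, every twisted triple
is the list of traces of three elements of $\HH^1$ with product $1$.
All elements of $\HH^1$ lie in the maximal order of $\HH$.

For $n=2$ we apply this to $(0,k_1,k_2)$.
An element of trace $0$ in $\HH^1$ is conjugate to $\mathbf i$, by the
Skolem--Noether theorem. It is therefore a commutator in $\HH^1$, since
$\mathbf i=[\omega,\mathbf j]$ for a Hurwitz unit $\omega$ with
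$\omega\mathbf j\omega^{-1}=\mathbf k$.

For $n\ge 4$, arrange that $k_1$ and $k_n$ are odd and $4\mid k_{n-1}$.
Put $t_1=k_1$, and choose odd $t_2,\ldots,t_{n-2}$ successively so that
each triple $(t_{j-1},k_j,t_j)$ is twisted.
The triple $(t_{n-2},k_{n-1},k_n)$ is twisted too.
Elements of $\HH^1$ with the same odd trace are conjugate under $\HH^*$.
So the representations given by these triples can be glued to a
homomorphism $\pi\to\HH^1$.

\section{Two holes}
\label{sec:two}

Take boundary traces
\begin{equation}
\label{eq:two}
k_1\equiv 11\pmod{54},\qquad k_2=k_1-2m,
\end{equation}
where $m$ is odd and $k_1^2-4$ is a nonzero square modulo every prime
factor of $m$. An example is $(11,9)$.
We show that (i), (ii) and (iii) hold in every genus $g\ge 1$.

Both $(k_1-2)/9$ and $k_1+2$ are congruent to $1$ modulo $3$, so
$k_1^2-4$ is a square in $\Z_3$.
Since $k_1$ and $k_2$ are odd, Section \ref{sec:quaternions} gives
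(i) and (ii).

The pair $k$ is twisted of type (b), and $|k_1|>2$.
So the algebra of an integral point would be ramified at an odd prime $p$.
By \eqref{eq:eigen} in $\F_{p^2}$ we would have $k_1\equiv k_2\pmod p$,
that is, $p\mid m$. This contradicts \eqref{eq:nonsplit}, and (iii) follows.

It remains to count the pairs \eqref{eq:two}.
For an odd prime $p$, the residues $k$ with $k^2-4$ a nonzero square are
the $\lambda+\lambda^{-1}$ with $\lambda\in\F_p^*$, $\lambda\ne\pm1$.
There are $(p-3)/2$ of them.
Let $1\le m\le H/54$ be squarefree and prime to $6$.
The interval $[1,H]$ contains at least $H/(108m)$ complete periods modulo
$54m$, and for $k_1$ in this interval $|k_2|\le H$.
So the number of pairs is at least
$$\frac{H}{108}\sum_{\substack{m\le H/54\\ (m,6)=1}}
\mu(m)^2\prod_{p\mid m}\frac{p-3}{2p}.$$
The summand is a multiplicative function with values in $[0,1]$, whose
values at primes tend to $1/2$.
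By Wirsing's mean value theorem \cite{wirsing}, the sum has order of
magnitude
$$\frac{H}{\log H}\prod_{5\le p\le H}\Bigl(1+\frac{p-3}{2p^2}\Bigr)
\asymp\frac{H}{\sqrt{\log H}}.$$
This proves (B).

\section{Five or more holes}
\label{sec:five}

We use the units of norm $1$
$$\varepsilon_1=4+\sqrt{15},\qquad
\varepsilon_2=50+7\sqrt{51},\qquad
\varepsilon_3=\frac{83+9\sqrt{85}}{2}.$$
For positive integers $e_1,e_2,e_3\equiv 1\pmod 6$, take boundary traces
\begin{equation}
\label{eq:five}
k_j=\varepsilon_j^{e_j}+\varepsilon_j^{-e_j}\quad(j=1,2,3),\qquad
4\mid k_4,\qquad k_5,\ldots,k_n\ \text{odd}.
\end{equation}
These tuples form a product of infinite sets, so they are Zariski dense
in $\A^n$. They include $(8,100,83,0,1,\ldots,1)$.
To obtain (C), we show that each of them satisfies (i), (ii) and (iii).

Modulo $4$ we have $\varepsilon_1^2\equiv\varepsilon_2^2\equiv-1$ and
$\varepsilon_3^3\equiv 1$.
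Hence $k_1$ and $k_2$ are divisible by $4$, and $k_3$ is odd.
So $k$ is twisted of type (a), with at least two odd entries.
The numbers $k_j^2-4$ for $j=1,2,3$ are $15$, $51$, $85$ times nonzero
squares, and $85$ is a square in $\Z_3$.
This gives (i) and (ii).

At every odd prime $p$, one of $15$, $51$, $85$ is a square in $\Q_p$.
For $p\nmid 255$ this is because their product is $255^2$.
For the remaining primes it follows from
$$85\equiv 1\pmod 3,\qquad 51\equiv 1\pmod 5,\qquad 15\equiv 7^2\pmod{17}.$$
So \eqref{eq:nonsplit} fails at every odd prime, which proves (iii).

Integrality was used only at $2$.
Thus $\cX_k(\Q)$ does not meet the nonempty open subset $\cX_k(\Z_2)$
of $\cX_k(\Q_2)$. In particular, there are no points over $\Z[1/N]$
for any odd $N$.

\section{Four holes}
\label{sec:four}

Take boundary traces
$$k=(3,3,3,-16).$$
This tuple is twisted of type (a), and $16^2-4=9\cdot 28$ is a square in
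$\Z_3$, so (i) and (ii) hold.
To prove (iii), suppose that there is an integral point in some genus.
We will identify its algebra, show that $M_1$, $M_2$, $M_3$ have the same
nonzero homology class on the Shimura curve, and find that the geodesic of
$M_4$ is too short to balance them.

Let $p$ be an odd prime at which $B$ ramifies, and put
$\lambda_j=\theta_p(M_j)$.
If $\lambda_1,\lambda_2,\lambda_3$ are not all equal, their product is one
of them. Then \eqref{eq:eigen} gives $3\equiv-16\pmod p$, so $p=19$.
This is excluded by \eqref{eq:nonsplit}, as $5\equiv 9^2\pmod{19}$.
So the three are equal.
Their product has trace $18$, and $18\equiv -16\pmod p$ gives $p=17$.
Hence $B$ has discriminant $34$.
At the prime $2$ we have $\theta_2(M_4)=1$, and the other three
$\theta_2(M_j)$ are primitive cube roots of unity with product $1$.
Therefore
\begin{equation}
\label{eq:orient}
\theta_p(M_1)=\theta_p(M_2)=\theta_p(M_3)\qquad\text{for }p=2,17.
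\end{equation}

We recall two standard facts, which will also be used in the next section.
The first goes back to Chevalley, Hasse and Noether; see \cite{chevalley}.
Let $K\subset B$ be a quadratic field, and let $\cO$, $\cO'$ be maximal
orders containing its ring of integers $\mathfrak o_K$. Then
\begin{equation}
\label{eq:chn}
\cO'=\mathfrak a\,\cO\,\mathfrak a^{-1}
\end{equation}
for a fractional ideal $\mathfrak a$ of $K$.
(At a prime where $B$ ramifies the maximal order is unique. At any other
prime $p$, both orders are endomorphism rings of free
$\mathfrak o_K\otimes\Z_p$-modules of rank one.)

The second concerns a cocompact Fuchsian group $\Delta$, acting on the
hyperbolic plane $\mathfrak H$. It has a presentation
\begin{equation}
\label{eq:pres}
\langle\,a_1,b_1,\ldots,a_h,b_h,x_1,\ldots,x_r\mid
x_i^{m_i}=1,\ [a_1,b_1]\cdots[a_h,b_h]\,x_1\cdots x_r=1\,\rangle.
\end{equation}
There is one $x_i$ for each elliptic point of $\Delta\backslash\mathfrak H$,
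and it generates the stabilizer of a point above it.
The group $H_1(\Delta\backslash\mathfrak H,\Z)$ is free abelian.
It is the quotient of the abelianization of $\Delta$ by the classes of
the elements of finite order.

We apply this to $\Gamma=\cO^1/\{\pm1\}$, which is cocompact because $B$ is
an indefinite division algebra.
On the Shimura curve $S=\Gamma\backslash\mathfrak H$, the relation in $\pi$
gives, whatever the genus $g$,
\begin{equation}
\label{eq:homology}
[M_1]+[M_2]+[M_3]+[M_4]=0\qquad\text{in }H_1(S,\Z).
\end{equation}

The elements $M_1,M_2,M_3$ are conjugate in $\cO^1$.
To see this, let $K=\Q(M_1)\cong\Q(\sqrt5)$, so that
$\mathfrak o_K=\Z[M_1]$, and write $M_2=xM_1x^{-1}$ with $x\in B^*$.
The order $x^{-1}\cO x$ contains $\mathfrak o_K$, and $K$ has class number
one. By \eqref{eq:chn}, after multiplying $x$ on the right by an element
of $K^*$ we may assume that $x$ normalizes $\cO$.
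Then $x\in\Q_p^*(\cO\otimes\Z_p)^*$ for $p\ne 2,17$.
For $p=2,17$, the element $\theta_p(M_1)$ generates $\F_{p^2}$, and
\eqref{eq:orient} shows that conjugation by $x$ acts trivially on this
field. So $x$ has even valuation in $B\otimes\Q_p$, and again
$x\in\Q_p^*(\cO\otimes\Z_p)^*$.
Rescaling, we get $x\in\cO^*$.
If $x$ has norm $-1$, we multiply it on the right by $M_1-1$, which also has
norm $-1$. The same argument applies to $M_3$.
So \eqref{eq:homology} becomes
\begin{equation}
\label{eq:triple}
[M_4]=-3[M_1].
\end{equation}

The class $[M_1]$ is nonzero.
Indeed, elements of finite order in $\cO^1$ have order dividing $12$, and
$\theta_{17}$ takes values in $\mu_{18}$. Hence $\theta_{17}^6$ factors
through $H_1(S,\Z)$.
But $\theta_{17}(M_1)^3$ has trace $18\not\equiv\pm2\pmod{17}$, so
$\theta_{17}(M_1)^6\ne1$.

Define $\ell$ by $2\cosh(\ell/2)=3$.
Every element of infinite order in $\Gamma$ is hyperbolic, with trace of
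absolute value at least $3$. It therefore moves each point of
$\mathfrak H$ by at least $\ell$.
Consequently, a loop on $S$ that avoids the elliptic points and has nonzero
homology class has length at least $\ell$.

Since $2\cosh(3\ell/2)=18>16$, the closed geodesic of $M_4$ has length less
than $3\ell$.
Perturb it so that it avoids the elliptic points and has only transverse
double points, and resolve these compatibly with the orientation.
We obtain disjoint simple closed curves of total class $[M_4]$ and total
length less than $3\ell$. At most two of them are nonzero in homology.
A nonseparating simple closed curve has primitive class.
The classes of two disjoint ones either agree up to sign or are part of a
basis of $H_1(S,\Z)$.
So $[M_4]$ is zero, primitive, or twice a primitive class.
This contradicts \eqref{eq:triple}, and (iii) is proved.

\section{One hole}
\label{sec:one}

Finally, take the boundary trace
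$$k=-56.$$
For (i) and (ii), only the primes $2$ and $3$ remain to be treated, and we
can use \eqref{eq:markoff}.
With $x=y=1$ it becomes $z^2-z+56=0$, which has a root in $\Z_2$.
With $x=y=3$ it becomes $z^2-9z+72=0$, whose discriminant $-9\cdot 23$ is a
square in $\Z_3$.

Suppose that there is an integral point in some genus, and write $M=M_1$.
The trace is twisted. By \eqref{eq:eigen}, every prime at which $B$ ramifies
divides $k-2=-58$. So $B$ has discriminant $58$, and $M$ lies in the
commutator subgroup of $\cO^1$.
We will contradict this by showing that $M$ has nonzero homology class on an
Atkin--Lehner quotient of the Shimura curve
$S=\Gamma\backslash\mathfrak H$, where again $\Gamma=\cO^1/\{\pm1\}$.

Write $M=-28+3\sqrt{87}$ and $K=\Q(M)$.
The image of $M$ modulo $3$ lies in the commutator subgroup of
$\SL_2(\F_3)$. This is the quaternion group, in which $-1$ is the only
element of trace $-2$.
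So $M\equiv-1\pmod{3\cO}$, and $\cO$ contains
$\mathfrak o_K=\Z[\sqrt{87}]$.

Next we find an element $u\in\cO$ with
\begin{equation}
\label{eq:u}
u^2=-2,\qquad u\sqrt{87}=-\sqrt{87}\,u.
\end{equation}
The algebra $(87,-2)$ is split at $3$ and at infinity and is ramified at
$29$, so it is isomorphic to $B$.
Hence \eqref{eq:u} has a solution $u_0\in B$.
Let $\cO_0$ be a maximal order containing $\mathfrak o_K+\mathfrak o_Ku_0$.
By \eqref{eq:chn} we can write $\cO=\mathfrak a\,\cO_0\,\mathfrak a^{-1}$.
The Minkowski bound of $K$ is $\sqrt{87}<10$; the primes $2$ and $3$ ramify
in $K$, while $5$ and $7$ are inert.
So $\mathfrak a=a\mathfrak b$, with $a\in K^*$ and $\mathfrak b$ equal to its
conjugate $\bar{\mathfrak b}$. Then
$$u_0\in\mathfrak b\,\bar{\mathfrak b}^{-1}u_0=
\mathfrak b\,u_0\,\mathfrak b^{-1}\subset
\mathfrak b\,\cO_0\,\mathfrak b^{-1},$$
and $u=au_0a^{-1}$ is as required.

Let $\Gamma^+$ be the group of elements of $B^*$ of positive norm that
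normalize $\cO$, taken modulo $\Q^*$.
It is a cocompact Fuchsian group, and it contains the class of every element
of $\cO$ whose norm is a positive divisor of $58$.
The norm modulo squares identifies $\Gamma^+/\Gamma$ with the group of
Atkin--Lehner involutions $\{1,w_2,w_{29},w_{58}\}$.
Let $\Gamma'\subset\Gamma^+$ be the preimage of $\{1,w_{58}\}$, a subgroup of
index two.

The element $v=1-M$ has norm $58$, and $v^2=-58M$.
Thus $v\in\Gamma'$, and $M=v^2$ in this group.
Both $u$ and $uv$ have trace zero, so they are involutions in $\Gamma^+$.
They map to $w_2$ and $w_{29}$, respectively.
Let $P$ and $P'$ be the images of their fixed points in
$\Gamma^+\backslash\mathfrak H$.
A point stabilizer is cyclic, so it contains at most one involution.
Since $u$ and $uv$ are not conjugate, we have $P\ne P'$.

By Eichler's formula for optimal embeddings, the number of fixed points of
$w_{29}$ on $S$ is the class number of $\Z[\sqrt{-29}]$, which is $6$.
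(In fact $S$ has genus $2$ and $w_{29}$ is its hyperelliptic involution;
see \cite{ogg}.)
These points give at least three points of $\Gamma^+\backslash\mathfrak H$
whose stabilizers are not contained in $\Gamma'$.
Let $P''$ be one of them different from $P$ and $P'$.

In the presentation \eqref{eq:pres} of $\Gamma^+$, the generators
belonging to $P$ and $P''$ lie outside $\Gamma'$, so they have even order.
Sending these two to $1$ and all other generators to $0$ therefore defines
a homomorphism
$$\varphi\colon\Gamma^+\to\Z/2\Z.$$
Only even powers of the two generators lie in $\Gamma'$.
Hence $\varphi$ vanishes on all elements of finite order of $\Gamma'$, and its
restriction to $\Gamma'$ factors through
$H_1(\Gamma'\backslash\mathfrak H,\Z)$.
Now $u$ is conjugate to an odd power of the generator at $P$, and $uv$ is
conjugate to a power of the generator at $P'$.
So $\varphi(u)=1$ and $\varphi(uv)=0$, and therefore $\varphi(v)=1$.
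It follows that
$$[M]=2[v]\ne0$$
in the torsion-free group $H_1(\Gamma'\backslash\mathfrak H,\Z)$.
This is impossible, because $M$ is a product of commutators in
$\Gamma\subset\Gamma'$.
We have proved (iii), and with it the last case of (A).

For $n=1$ and $n=4$ we have produced only one tuple that fails in
every genus. We do not know whether there are infinitely many, or whether
these two failures are accounted for by other elements of the Brauer group.

\end{document}
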